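# The minimum number of Hamiltonian cycles in a Dirac graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Dirac graph has $n\ge 3$ vertices, each of degree at least $n/2$. The least number of Hamiltonian cycles in such a graph was previously known up to a factor $e^{o(n)}$. We determine it up to a factor $1+o(1)$. For all large even $n$ we determine it exactly: the unique minimizer consists of two cliques joined by a perfect matching. We also show that in every Dirac graph a fraction $\Omega(n^{-2})$ of the cycle covers are Hamiltonian cycles. This order is optimal, and it yields a polynomial time randomized approximation scheme for counting Hamiltonian cycles in all Dirac graphs.

## 1. Introduction and main results

Let $G$ be a graph with $n\ge3$ vertices and minimum degree at least $n/2$. Dirac [Di52] proved that $G$ has a Hamiltonian cycle. We ask how small the number $\operatorname{hc}(G)$ of Hamiltonian cycles can be.

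Our approach comes from Barvinok [Ba13]. He showed that, for weights within a constant factor of each other, the partition function of cycle covers is concentrated on covers with few cycles. Patching these cycles then compares it with the partition function of Hamiltonian cycles. A Dirac graph has zero weights and may be almost disconnected, so we use this idea in two steps:

1) if the graph is well connected, the fraction of Hamiltonian cycles among cycle covers can be found up to a constant factor;

2) otherwise the adjacency matrix has two almost complete blocks, and cycles made of arcs outside the blocks can be patched at a constant cost, after which step 1) applies to each block.

This leaves only graphs close to two cliques with $O(n)$ edges between them, where we count directly.

### (1.1) The extremal problem

Let $h(n)$ be the minimum of $\operatorname{hc}(G)$ over Dirac graphs with $n$ vertices. The question of its size goes back to Bondy [Bo95]. Sárközy, Selkow and Szemerédi [S+03] proved that $h(n)\ge c^nn!$ for some $c>0$. Cuckler and Kahn [CK09] proved their conjecture that $h(n)=n!/(2+o(1))^n$; see [F+17] for an approach through permanents. To our knowledge, no sharper estimate was known.

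Let
$$Q_n=(\lfloor n/2\rfloor-1)!\,(\lceil n/2\rceil-1)!\qquad\text{and}\qquad I_j(x)=\sum_{k\ge0}\frac{(x/2)^{2k+j}}{k!\,(k+j)!}.$$

**(1.2) Theorem.** *We have $h(n)=(c_{\rm even}+o(1))Q_n$ for even $n$ and $h(n)=(c_{\rm odd}+o(1))Q_n$ for odd $n$, where*
$$c_{\rm even}=\tfrac12I_1(2)=0.7953\ldots,\qquad c_{\rm odd}=\tfrac38\bigl(I_0(3)+I_1(3)\bigr)=3.3128\ldots$$

In particular, $h(n)$ is smaller by a factor of order $\sqrt n$ than the expected number of Hamiltonian cycles in a random graph of density $1/2$.

The values are attained by the following Dirac graphs $G_n$. For $n=2m$, take two cliques of size $m$ joined by a perfect matching. For $n=2m+1$, add to this graph a vertex adjacent to $\lceil (m+1)/2\rceil$ vertices of each clique. Then match its non-neighbors in one clique to its non-neighbors in the other, using new edges.

**(1.3) Theorem.** *For all sufficiently large $m$, the graph $G_{2m}$ is the unique Dirac graph with $2m$ vertices and the fewest Hamiltonian cycles, and*
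$$h(2m)=\sum_{1\le k\le m/2}\binom m{2k}(2k-1)!\left(\frac{(m-k-1)!}{(k-1)!}\right)^2 .$$

For odd $n$ we do not determine the exact minimum.

### (1.4) Permanents and Hamiltonian permanents

For a square matrix $A=(A_{uv})$, let $\operatorname{per}A$ be the sum of $\prod_uA_{u\sigma(u)}$ over all permutations $\sigma$, and let $\operatorname{ham}A$ be the same sum over permutations with a single cycle. If $A$ is the adjacency matrix of $G$, then $\operatorname{per}A$ counts *cycle covers*, which are directed and may contain cycles of length 2, and $\operatorname{ham}A=2\operatorname{hc}(G)$.

**(1.5) Theorem.** *There is an absolute constant $c>0$ such that the adjacency matrix of every Dirac graph with $n$ vertices satisfies*
$$\operatorname{ham}A\ \ge\ cn^{-2}\operatorname{per}A .$$

The graphs $G_{2m}$ show that $n^{-2}$ cannot be improved, since their permanents are at least a constant times $(m!)^2$.

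### (1.6) Application to counting

The algorithm of [J+04] approximates $\operatorname{per}A$ and samples almost uniform cycle covers in polynomial time. By Theorem 1.5, $O(n^2\epsilon^{-2})$ samples estimate $\operatorname{ham}A/\operatorname{per}A$ with relative error $\epsilon$. Hence $\operatorname{hc}(G)$ has a fully polynomial randomized approximation scheme on all Dirac graphs. Dyer, Frieze and Jerrum [D+98] obtained such a scheme, also by patching cycles, for minimum degree at least $(1/2+\alpha)n$ with fixed $\alpha>0$.

### (1.7) Notation and tools

We write $J$ for the all-ones matrix and $X_S$ for a principal submatrix of $X$. The letters $c,C$ denote positive constants that may change, and $f\asymp g$ means $cg\le f\le Cg$. Stirling's formula gives $Q_n\asymp n^{-1}(n/2e)^n$. We use the following results.

(a) An $N\times N$ doubly stochastic matrix has permanent at least $N!/N^N$ [Eg81], [Fa81].

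(b) A 0-1 matrix with row sums $r_u$ has permanent at most $\prod_u(r_u!)^{1/r_u}$ [Br73]. By multilinearity, if $r$ is a positive integer and row $u$ of a non-negative matrix has sum $s_u$ and entries at most $s_u/r$, then the permanent is at most $\prod_u s_u(r!)^{1/r}/r$; cf. [So03].

(c) If a non-negative $N\times N$ matrix $A$ has no $k\times(N-k)$ zero submatrix with $0<k<N$, then $(a_uA_{uv}b_v)$ is doubly stochastic for some positive $a,b$. For symmetric $A$ one can take $a=b$ [SK67].

(d) A polynomial is *stable* if it does not vanish when all variables have positive imaginary parts. Differentiating a stable polynomial, or setting a variable to zero, gives a stable polynomial or zero. If $p$ is stable and homogeneous of degree $N$ in $N$ variables, with non-negative coefficients, then its coefficient of $y_1\cdots y_N$ is at least $(N!/N^N)\inf_{y>0}p(y)/\prod_v y_v$ [Gu08].

(e) If a sum of independent Bernoulli variables has an integer mean, that mean is its most likely value [Da64].

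## 2. Mixing matrices

This section carries out step 1). It is related to McCullagh's determinant approximation of permanents [Mc14] and to the recent work of Divoux and Wang [DW26] on Hamiltonian cycles in tournaments. We prove what we need.

Call an $N\times N$ 0-1 matrix $A$ *$\epsilon$-mixing* if, for some integer $r$, every row and column has at least $r+\epsilon N$ ones and every $r\times r$ submatrix has at least $\epsilon N^2$ ones. Permuting columns preserves this property. In this section $\epsilon$ is fixed, $N$ is large, and constants depend only on $\epsilon$.

**(2.1) Lemma.** *If $A$ is $\epsilon$-mixing, there is a doubly stochastic matrix $X=(x_{uv})=(a_uA_{uv}b_v)$ with $a_ub_v\asymp1/N$ for all $u,v$. All entries of $XX^TX$ are at least $c/N$.*

*Proof.* A $k\times(N-k)$ zero submatrix would have both dimensions at least $r$, by the condition on rows and columns. This is impossible, so (c) gives $X$.

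Let $a^*,b^*$ be the $r$-th largest entries of $a,b$. The corresponding $r\times r$ submatrix of $X$ has sum at most $N$, so $a^*b^*\le C/N$.

Let $r'=r+\lfloor\epsilon N/2\rfloor$, and let $a_*,b_*$ be the $r'$-th smallest entries of $a,b$. The $r'$ rows with smallest $a_u$ have mass at least $r'-r$ outside the $r$ columns with largest $b_v$. Hence $a_*b^*\ge c/N$, and likewise $a^*b_*\ge c/N$.

Every row has at least $\epsilon N/2$ ones in columns with $b_v\ge b_*$. Thus $a_u\le C/(Nb_*)\le Ca^*$, and similarly $b_v\le Cb^*$. So $a_ub_v\le C/N$. The lower bound follows from $a_u\ge1/(N\max b)$ and $b_v\ge1/(N\max a)$. Finally, every entry of $AA^TA$ is at least $\epsilon N^2$. ∎

Fix $\kappa=O(1)$ with $x_{uv}\le\kappa/N$. Let $Z=\operatorname{per}X$. For $|R|=|S|=k$, let $Z(R,S)$ be the permanent of $X$ with rows $R$ and columns $S$ deleted; we call $k$ its *level*. Put $L=\lceil\ln^2N\rceil$.

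**(2.2) Lemma.** *At every level $k$ we have $Z(R,S)\le N^{O(1)}e^{O(k^2/N)}Z$. For $k\le L$ we have $Z(R,S)=(1+O(k^3/N))Z$.*

*Proof.* By (a), $Z\ge e^{-N}$. For $k>N/2\kappa$, the first claim follows from $Z(R,S)\le1$. Otherwise the remaining row sums are at least $1/2$, and their product is at most $e^{-k+\kappa k^2/N}$. The first claim then follows from (b) with $r=\lfloor N/2\kappa\rfloor$.

Let $M_k$ be the largest value at level $k$. Expansion along a row gives $M_k\le M_{k+1}$. Since $2^L$ exceeds every fixed power of $N$, there is $k^*\in\{L,2L,\dots,L^2\}$ with $M:=M_{k^*+L}\le2M_{k^*}$.

For columns $v\ne w$, let $d_k(v,w)$ be the maximum of $|Z(R,S+v)-Z(R,S+w)|$ at level $k$. Define the same quantity for rows, put $d_k(v,v)=0$, and let $d_k$ be the overall maximum. Expanding along columns $w$ and $v$ respectively gives
$$Z(R,S+v)-Z(R,S+w)=\sum_{u\notin R}(x_{uw}-x_{uv})\,Z(R+u,S+v+w).$$
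So for $k<k^*+L$ and any coupling $(\mathbf u,\mathbf u')$ of the probability distributions given by columns $w$ and $v$,
$$d_k(v,w)\le\mathbf E\,d_{k+1}(\mathbf u,\mathbf u')+2\kappa kM/N.\tag{2.2.1}$$
The same holds with rows and columns exchanged.

Apply (2.2.1) twice, first with the independent coupling and then with a maximal coupling. The two final indices agree with probability
$$\mathbf E\sum_j\min(x_{\mathbf uj},x_{\mathbf u'j})\ \ge\ \frac N\kappa\,(X^TXX^TX)_{wv}\ \ge\ c .$$
Therefore $d_k\le(1-c)d_{k+2}+O(kM/N)$. Iterating up to level $k^*+L$ gives $d_k=O(kM/N)$ for $1\le k\le k^*$.

It follows that two values at level $k\le k^*$ differ by $O(k^2M/N)$. Each value at level $k-1$ is $1-O(k/N)$ times an average of values at level $k$. Hence $Z(R,S)=Z+O(k^3M/N)$ for $k\le k^*$. Taking $k=k^*$ shows that $M\le3Z$, which finishes the proof. ∎

By Lemmas 2.1 and 2.2, if $A'$ is obtained from $A$ by deleting any one row and any one column, then
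$$\operatorname{per}A'\asymp N^{-1}\operatorname{per}A.\tag{2.2.2}$$

**(2.3) Lemma.** *Let $A$ be $\epsilon$-mixing and let $K$ be a non-empty set of indices. Among the permutations counted by $\operatorname{per}A$, the fraction in which every cycle meets $K$ is at least $c|K|/N$. In particular, $\operatorname{ham}A\ge cN^{-1}\operatorname{per}A$.*

*Proof.* Scaling does not change these fractions, so we work with $X$. Let $P_K$ be the fraction in question. Inclusion-exclusion over sets of cycles (cf. [GJ81]) gives
$$P_KZ=\sum_{S\cap K=\emptyset}\det(-X_S)Z(S,S),\qquad N\operatorname{ham}X=-\sum_S|S|\det(-X_S)Z(S,S).$$
For the second identity, differentiate $\prod(1-t^\ell)$, taken over the cycle lengths $\ell$ of a permutation, at $t=1$.

Hadamard's inequality gives $\sum_{|S|=s}|\det X_S|\le(e\kappa/\sqrt s)^s$. By Lemma 2.2, replacing every $Z(S,S)$ by $Z$ changes either sum by $O(Z/N)$. Put $Y=X-J/N$, and let $X'$ be $X$ with the rows and columns in $K$ deleted. Then
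$$P_K=\det(I-X')+O(1/N),\qquad N\operatorname{ham}X/Z=\det(I-Y)+O(1/N).$$

The bound on $XX^TX$ gives $\|Y\|\le\theta$ for a constant $\theta<1$. The squared entries of $X$ sum to at most $\kappa$, so $\operatorname{trace}X^\ell-1=\operatorname{trace}Y^\ell=O(\theta^\ell)$. Hence
$$\det(I-Y)=\exp\Bigl(-\sum_{\ell\ge1}\ell^{-1}\operatorname{trace}Y^\ell\Bigr)\ge c.$$
This proves the bound on $\operatorname{ham}A$, and with it the lemma for bounded $|K|$.

Let $k=|K|$. A unit vector vanishing on $K$ has squared projection at most $1-k/N$ onto the constant vectors, so $\|X'\|\le1-ck/N$. Bound $\operatorname{trace}(X')^\ell$ by $\operatorname{trace}X^\ell$ for $\ell\le N/k$, and by $\kappa\|X'\|^{\ell-2}$ otherwise. This gives $-\ln\det(I-X')\le\ln(N/k)+O(1)$. So $P_K\ge ck/N$ once $k$ exceeds a constant. ∎

## 3. Lower bounds for the permanent

From now on, $A$ is the adjacency matrix of a Dirac graph and $\delta=\lceil n/2\rceil$. For $0<t\le1$, let $X=(a_u(A_{uv}+t)a_v)$ be the symmetric doubly stochastic scaling of $A+tJ$. The first lemma is a form of the entropy bound in [CK09].

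**(3.1) Lemma.** *We have $\prod_ua_u^{-2}\ge\delta^n$. Consequently, $\operatorname{per}A\ge n!/2^n\ge cn^{3/2}Q_n$.*

*Proof.* Let $g$ be the geometric mean of the $\delta$ smallest $a_u$. The row sums give $1/a_u\ge\delta g$ for all $u$, so $g^2\le1/\delta$. Since $2\delta\ge n$,
$$\prod_u a_u\le g^\delta(\delta g)^{\delta-n}\le\delta^{-n/2}.$$
Apply (a) and let $t\to0$. ∎

### (3.2) Three cases

We consider sequences of Dirac graphs with $n\to\infty$ and pass freely to subsequences. The following case division is standard; cf. [K+14].

Suppose that no subsequence is $\epsilon$-mixing for a fixed $\epsilon>0$. Then there are vertex sets $R,S$ of size $(1/2-o(1))n$ with $o(n^2)$ adjacent pairs between them.

- If $|R\cap S|=o(n)$, the graph has an almost balanced cut with $o(n^2)$ edges.
- If $|R\cap S|\ge cn$, some vertex of $R\cap S$ has $o(n)$ neighbors in $R\cup S$. Then $|R\cup S|\le n/2+o(n)$, so $R$ spans $o(n^2)$ edges.

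Thus, apart from the *mixing case*, there are two cases. Each has a vertex partition $U\cup W$ with parts of size $(1/2+o(1))n$.

*Clique case.* There are $Dn$ edges between $U$ and $W$, where $D=o(n)$. By the degree condition, all but $o(n^2)$ pairs inside the parts are edges. Move the $o(n)$ vertices with fewer than $n/5$ neighbors in their own part. Now every vertex has at least $n/6$ such neighbors.

*Bipartite case.* One part spans $o(n^2)$ edges, so all but $o(n^2)$ pairs across are edges. First move the $o(n)$ vertices with fewer than $n/5$ neighbors across. Then, while the sizes differ by at least 2 and the larger part has a vertex with more than $n/64$ neighbors inside it, move such a vertex. This takes $o(n)$ moves. In the end every vertex has at least $n/64-o(n)$ neighbors across. Moreover, with $|U|\ge|W|$, either $|U|-|W|\le1$ or all degrees inside $U$ are at most $n/64$.

**(3.3) Lemma.** *In the clique case, $\operatorname{per}A\ge cn^2Q_n/\sqrt{1+D}$.*

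*Proof.* We first bound the scaling factors, as in Lemma 2.1. Any $r=\lfloor n/8\rfloor$ vertices span at least $cn^2$ edges, so the $r$-th largest $a_u$ is at most $C/\sqrt n$. The $2r$ rows with smallest $a_u$ have mass at least $r$ outside the $r$ columns with largest $a_v$. So the $2r$-th smallest $a_u$ is at least $c/\sqrt n$. Every vertex has at least $n/4$ neighbors outside those $2r$ vertices, and hence all $a_u\le C/\sqrt n$. The mass $V$ of $X$ between the parts is therefore $O(D+tn)$.

Let $a=|U|$ and $b=|W|$. Let $p(y)=\prod_u\sum_vx_{uv}y_v$, and let $\tilde p$ be its part of degree $a$ in the variables $y_U$. Two polynomials derived from $p$ are stable:

- The coefficient of $\prod_{v\in U}y_v$ in $p$, as a polynomial in $y_W$.
- The polynomial $\tilde p$ in $y_U$, for fixed $y_W>0$. To see this, differentiate $p(y_U,\tau y_W)$ in $\tau$ exactly $b$ times and set $\tau=0$.

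Two applications of (d) give
$$\operatorname{per}X\ge\frac{a!}{a^a}\,\frac{b!}{b^b}\,\inf_{y>0}\frac{\tilde p(y)}{\prod_v y_v}.\tag{3.3.1}$$

Fix $y>0$, and put
$$\gamma_u=\sum_{v\in U}x_{uv},\qquad \pi_u=\frac{\sum_{v\in U}x_{uv}y_v}{\sum_vx_{uv}y_v}.$$
The ratio in (3.3.1) is unchanged when $y_U$ is rescaled, so we may assume that $\sum_u\pi_u=a$. Then $\tilde p(y)/p(y)$ is the probability that a sum of independent Bernoulli variables with means $\pi_u$ equals its mean. By (e) and Chebyshev's inequality, it is at least $c/\sqrt{1+\sum_u\pi_u(1-\pi_u)}$.

Let $H_u$ be the relative entropy of $(\gamma_u,1-\gamma_u)$ with respect to $(\pi_u,1-\pi_u)$, and let $H=\sum_u H_u$. Concavity of the logarithm gives
$$\ln\sum_vx_{uv}y_v-\sum_vx_{uv}\ln y_v\ge H_u.$$
Summing over $u$ yields $p(y)/\prod_v y_v\ge e^H$. Also,
$$H_u\ge(\sqrt{\gamma_u}-\sqrt{\pi_u})^2+(\sqrt{1-\gamma_u}-\sqrt{1-\pi_u})^2.$$
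So $\pi_u\le2\gamma_u+2H_u$ and $1-\pi_u\le2(1-\gamma_u)+2H_u$. Using the first inequality on $W$ and the second on $U$, we get $\sum_u\pi_u(1-\pi_u)\le2V+2H$.

The infimum in (3.3.1) is thus at least $c/\sqrt{1+2V}$. Apply Lemma 3.1 and Stirling's formula, and let $t\to0$. ∎

## 4. Patching cycle covers

### (4.1) Exceptional arcs

In the bipartite case, the two *blocks* of $A$ are $U\times W$ and $W\times U$. In the clique case they are $U\times U$ and $W\times W$. Arcs of the graph outside the blocks are *exceptional*.

Fix a set of $o(n^2)$ arcs and a constant $\eta>0$. The number of permutations using at least $k=\lceil\eta n\rceil$ of these arcs is at most $\binom{o(n^2)}k(n-k)!=o(n!/2^n)$. In the bipartite case, the numbers of arcs that a cover uses inside $U$ and inside $W$ differ by $|U|-|W|=o(n)$. So in both cases there is $\eta=o(1)$ such that almost all covers have at most $\eta n$ exceptional arcs. In the clique case we also require $\eta n\ge D+2$.

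Call a set $F$ of at most $\eta n$ exceptional arcs *admissible* if its tails are distinct, its heads are distinct, and deleting the rows of its tails and the columns of its heads leaves two square blocks $B_1(F),B_2(F)$. Put
$$w(F)=\operatorname{per}B_1(F)\operatorname{per}B_2(F).$$
This counts the covers whose set of exceptional arcs is $F$. Hence $\sum_Fw(F)=(1-o(1))\operatorname{per}A$, where all sums run over admissible sets.

The blocks $B_i(F)$ have $o(n^2)$ zeros and at least $n/100$ ones in each row and column. They are therefore $\epsilon$-mixing for an absolute $\epsilon$. Suppose $F$ and $F'$ differ in $O(1)$ arcs. Passing to common square submatrices and using (2.2.2) gives
$$w(F')\asymp n^{|F|-|F'|}w(F).\tag{4.1.1}$$

We also use an elementary fact. For a finite sequence $T_j\ge0$ with $T_{-1}=0$,
$$jT_j\le C(T_{j-1}+T_{j-2})\ \text{ for all }j\ge1\quad\text{implies}\quad\sum_jT_j\le C'T_0.\tag{4.1.2}$$
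Indeed, the terms with $j\ge4C$ make up at most half of the sum, and each other term is $O(T_0)$.

**(4.2) Lemma.** *In the bipartite case, $\operatorname{ham}A\ge cn^{-1}\operatorname{per}A$.*

*Proof.* Let $T_j$ be the total weight of the sets $F$ containing exactly $j$ cycles. Take such an $F$ and one of its cycles, and fix an arc $e$ of this cycle. Let $k\ge2$ and $k'$ be the numbers of arcs of $F$ in the part containing the cycle and in the other part.

If $k'\ge k/2$, delete $e$ and any one of the $k'$ arcs in the other part. The result $F'$ has $j-1$ or $j-2$ cycles, and $w(F)\asymp n^{-2}w(F')$. Given $F'$ and the part, there are at most $k$ choices for $e$, since it closes a maximal path, and at most $n^2$ choices for the other arc. These cycles thus contribute $O(T_{j-1}+T_{j-2})$ to $jT_j$.

If $k'<k/2$, then $k-k'\ge2$. So the cycle lies in $U$, we have $|U|-|W|=k-k'>k/2$, and degrees inside $U$ are at most $n/64$. Each vertex of $U$ has at least $n/2-|W|>k/4$ neighbors in $U$. There are therefore at least $nk/8$ arcs inside $U$, of which at most $nk/16$ meet a vertex of $F$. Replace $e$ by any of the others. There are at least $nk/16$ ways to do so and at most $k^2$ ways to go back, and $w(F')\asymp w(F)$. These cycles contribute $O(T_{j-1})$.

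By (4.1.2), $T_0\ge c\operatorname{per}A$. Given an acyclic $F$, choose any perfect matching of the block $W\times U$. No cycle appears, because no arc from $U$ to $W$ has been used. The resulting paths identify the columns of the remaining block with its rows. By Lemma 2.3, a fraction at least $c/n$ of the completions are Hamiltonian. ∎

**(4.3) Lemma.** *In the clique case with $D\to\infty$, we have $\operatorname{ham}A\ge cDn^{-2}\operatorname{per}A$.*

*Proof.* An admissible $F$ has the same number $k(F)$ of arcs in each direction. Let $z_k$ be the total weight of the sets with $k(F)=k$. For $k\le D/4$, there are at least $Dn/2$ ways to add an arc in each direction. So (4.1.1) gives $(k+1)^2z_{k+1}\ge cD^2z_k$. Hence, for $k_1=\lfloor c_1D\rfloor$ with a small constant $c_1$, the sets with $k(F)\ge k_1$ carry at least half of the weight.

Let $i(F)$ be the number of arcs of $F$ from $U$ to $W$ that meet no other arc of $F$. Take $F$ with $k(F)\ge k_1$ and any arc $e\in F$ from $U$ to $W$. Delete the $j\le2$ other arcs of $F$ meeting $e$, together with any $j$ further arcs from $U$ to $W$. This can be done in at least $ck_1^j$ ways, and $e$ is isolated in the result $F'$. Given $F'$, $e$ and $j$, there are at most $(2n)^j(Dn)^j$ ways to go back, and $w(F)\asymp n^{-2j}w(F')$. Therefore
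$$\sum_Fi(F)w(F)\ \ge\ c\sum_{k(F)\ge k_1}k(F)w(F)\ \ge\ cD\operatorname{per}A.$$

Let $T_j$ be the part of the left-hand sum coming from sets with $j$ cycles. Deleting two consecutive arcs of a cycle removes that cycle and preserves $i(F)$. There are at most $n^2$ ways to go back, so $jT_j\le CT_{j-1}$. By (4.1.2), $T_0\ge cD\operatorname{per}A$.

Fix an acyclic $F$ with $i(F)\ge1$, and regard uncovered vertices as trivial paths. In the block $W\times W$, identify the last and first vertices of each maximal path that starts and ends in $W$. The remaining rows are ends of paths from $U$ to $W$, and the remaining columns are starts of paths from $W$ to $U$. Pair these arbitrarily, obtaining an index set $K$ with $|K|\ge i(F)$.

A perfect matching of this block in which every cycle meets $K$ forms no cycle with $F$. By Lemma 2.3, such matchings are a fraction at least $c\,i(F)/n$ of all. For each of them, Lemma 2.3 shows that a fraction at least $c/n$ of the completions in $U\times U$ are Hamiltonian. Thus $\operatorname{ham}A\ge cn^{-2}T_0$. ∎

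## 5. Two cliques with few edges between them

Define a linear functional $\Lambda$ on entire functions of $z$ by
$$\Lambda(z^{2k})=\frac{(2k-1)!}{4^k((k-1)!)^2}\quad(k\ge1),\qquad\Lambda(1)=\Lambda(z^{2k-1})=0.$$
Then $|\Lambda(f)|\le C\max_{|z|=2}|f(z)|$. Summing the series and differentiating in $\lambda$ gives
$$\Lambda(e^{\lambda z})=\frac{\lambda I_1(\lambda)}4,\qquad\Lambda(ze^{\lambda z})=\frac{\lambda I_0(\lambda)}4,\qquad\Lambda(z^2e^{\lambda z})=\frac{I_0(\lambda)+\lambda I_1(\lambda)}4.\tag{5.0.1}$$

Suppose that the vertices are divided into sets $U,W$ of sizes $a,b$ and *hubs* $1,\dots,s$. We use the following parameters:

- $p_i$ and $q_i$ are the fractions of $U$ and $W$ adjacent to hub $i$;
- $\lambda n/4$ is the number of edges between $U$ and $W$;
- $\mu_Ua/2$ and $\mu_Wb/2$ are the numbers of non-edges inside $U$ and $W$.

Call these edges and non-edges *defects*. Put $\mu=\mu_U+\mu_W$ and
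$$f(z)=e^{\lambda z-\mu}\prod_{i=1}^s(p_i^2+q_i^2+2p_iq_iz).\tag{5.0.2}$$

**(5.1) Lemma.** *Suppose that $s\le\ln n$, that $a,b=n/2+O(s+1)$, and that $\sum_i\min(p_i,q_i)=O(1)$. Suppose also that there are $O(n)$ defects, with $o(n/(s+1))$ at each vertex. Then*
$$\operatorname{hc}(G)\ge(\Lambda(f)-o(1))Q_n.$$
*Moreover, $\operatorname{hc}(G_n)/Q_n$ tends to $c_{\rm even}$ for even $n$ and to $c_{\rm odd}$ for odd $n$.*

*Proof.* The hypotheses bound $f$, and every subproduct in (5.0.2), on $|z|=2$.

A *frame* consists of a pair of neighbors in $U\cup W$ for each hub, together with a set of edges between $U$ and $W$, all of them vertex-disjoint. We count Hamiltonian cycles that pass each hub through its pair and use exactly the chosen edges between $U$ and $W$.

Fix $k\ge1$. Consider a frame with $j_U$ hub pairs inside $U$, with $j_W$ inside $W$, and with $2k$ crossing pairs and edges in total. First pretend that $U$ and $W$ are cliques. There are $(2k-1)!$ ways to pair the crossings on both sides so that they form one cycle. In $U$, treat each inside hub with its pair as one symbol with two directions, and distribute $a-j_U-2k$ symbols among $k$ ordered lists. Do the same in $W$. The number of cycles is
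$$(2k-1)!\;2^{j_U+j_W}\,\frac{(a-j_U-k-1)!}{(k-1)!}\,\frac{(b-j_W-k-1)!}{(k-1)!}.\tag{5.1.1}$$

Choose the paths in $U$ uniformly at random. Any $h=O(1)$ given pairs are all used with probability $O(n^{-h})$. If they are disjoint and avoid the frame, the probability is $(1+o(1))(2/a)^h$. Only $o(n)$ non-edges meet the frame, and only $o(n^h)$ of the $h$-tuples of non-edges fail to be disjoint. By the method of factorial moments, no non-edge is used with probability $e^{-\mu_U}+o(1)$. The same holds independently in $W$.

Put $\nu=n/2$. Up to errors $O((s+1)n)$, hub $i$ has $p_i^2\nu^2/2$ available pairs in $U$, has $q_i^2\nu^2/2$ in $W$, and has $p_iq_i\nu^2$ across. For fixed $j$, a set of $j$ crossing edges can then be chosen in $((\lambda/2)^j/j!+o(1))\nu^j$ ways. The two large factorials in (5.1.1) have product $(1+o(1))Q_n\nu^{-2s-j}$.

The total for this $k$ is therefore $Q_n\bigl(\Lambda(z^{2k})\,[z^{2k}]f+o(1)\bigr)$. Summing over bounded ranges of $k$ proves the inequality, since the tail of the series for $\Lambda(f)$ is uniformly small.

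For $G_n$ we have $f=e^{2z}$ if $n$ is even, and $f\to e^{3z}(1+z)/2$ if $n$ is odd. By (5.0.1), these give the stated constants as lower bounds.

For the upper bound, choose and orient the hub pair, if any, and the crossing edges of a cycle, without requiring disjointness. Suppose there are $2k$ crossings. A side in which $N\ge1$ vertices still lack a successor has at most $k(N-1)!$ completions without an internal cycle. For fixed $k$, the non-disjoint choices are an $O(1/n)$ fraction of all choices, so they are negligible. The same estimate bounds the $k$-th term by $C^kQ_n/(2k-1)!$, which justifies passing to the limit. ∎

## 6. Minimizing the functional

Let $\mathcal P$ be the set of non-negative linear combinations of the functions $e^{\lambda z}(1+z)^j$, where $\lambda\ge0$ and $j\ge0$ is an integer. It is closed under products.

**(6.1) Lemma.** *For $\Phi\in\mathcal P$ we have $0\le\Lambda(\Phi)\le\Lambda(z\Phi)\le\Lambda(z^2\Phi)$.*

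*Proof.* The numbers $\Lambda(z^{2k})$ increase with $k$. So $\Lambda(z^i(1+z))$ is non-decreasing in $i$, which settles the generators with $j\ge1$.

For $j=0$, use (5.0.1) and $I_0>I_1$. The function $I_0+\lambda I_1-\lambda I_0$ has derivative $(\lambda-1)(I_0-I_1)$, so its minimum is its value $I_1(1)>0$ at $\lambda=1$. ∎

Put $y=z-1$. Then $1+\beta y\in\mathcal P$ for $0\le\beta\le1/2$. By Lemma 6.1, for $\Phi\in\mathcal P$,
$$\Lambda(\Phi e^{\lambda y})\ \text{ and }\ \Lambda(\Phi(1+\beta y))\ \text{ are non-decreasing in $\lambda\ge0$ and in $\beta$.}\tag{6.1.1}$$

**(6.2) Lemma.** *Let $f$ be given by (5.0.2), where $\lambda,\mu\ge0$, $p_i,q_i\in[0,1]$ and $t_i:=p_i+q_i-1\ge0$. Put $\rho=\sum_i t_i$.*

(i) *If $\mu\le\lambda+\rho-2$, then $\Lambda(f)\ge c_{\rm even}$. If $\Lambda(f)\to c_{\rm even}$ along a sequence of such functions, then $\lambda\to2$ and $\sum_i\min(p_i,q_i)\to0$.*

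(ii) *If $\mu\le\lambda+\rho-3$ and $\lambda+2\sum_i\min(p_i,q_i)\ge4$, then $\Lambda(f)\ge c_{\rm odd}$.*

*Proof.* Let $\gamma=2$ in (i) and $\gamma=3$ in (ii). Put $\beta_i=2p_iq_i/(1+t_i)^2\le1/2$. Then $\lambda\ge\gamma-\rho$ and
$$\Lambda(f)\ge e^{\gamma-\rho}\prod_i(1+t_i)^2\cdot\Lambda\Bigl(e^{\lambda y}\prod_i(1+\beta_iy)\Bigr).\tag{6.2.1}$$

*A reduction.* Since $p_iq_i\ge t_i$, by (6.1.1) we may replace $\beta_i$ by $2t_i/(1+t_i)^2$ and $\lambda$ by $\max(\gamma-\rho,0)$. If $\rho>\gamma$, decrease the $t_i$ until $\rho=\gamma$. This is allowed because $(1+t)^2e^{-t}$ and $2t/(1+t)^2$ increase on $[0,1]$. We obtain
$$\Lambda(f)\ge\Lambda\Bigl(e^{(\gamma-\rho)z}\prod_i(1+t_i^2+2t_iz)\Bigr).$$
With $t_1+t_2$ fixed, the product of the first two factors has derivative
$$-2+2t_1t_2+2(t_1+t_2)z+4z^2$$
with respect to $t_1t_2$. By Lemma 6.1, moving $t_1$ and $t_2$ apart does not increase the bound. Hence
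$$\Lambda(f)\ge\Lambda\bigl(e^{(\gamma-j-t)z}(2+2z)^j(1+t^2+2tz)\bigr),\tag{6.2.2}$$
where $j+t=\min(\rho,\gamma)$, $0\le t\le1$ and $j\in\{0,\dots,\gamma-1\}$.

*Part (i).* Let $j=0$ and put $x=1-t/2\in[1/2,1]$. The right side of (6.2.2) is
$$(1+t^2)\sum_{k\ge1}\frac{x^{2k}}{2k((k-1)!)^2}+txI_0(2x).$$
The coefficients in the sum add up to $c_{\rm even}$, and their mean exponent is $I_0(2)/c_{\rm even}<3$. By Jensen's inequality, the sum is at least $c_{\rm even}x^3$. Using $I_0(2x)\ge1+x^2$ and $c_{\rm even}<0.8$, we get
$$\Lambda(f)-c_{\rm even}\ge t\,(-0.4+0.6x-0.4x^2+2.6x^3-1.6x^4)\ge t/40,$$
because the polynomial increases on $[1/2,1]$.

Let $j=1$ and put $x=1-t$. The coefficients of $z^2$ and $z^4$ in (6.2.2) are at least $4+2x-3x^2$ and $x^3/3$. So
$$\Lambda(f)\ge1+x/2-3x^2/4+x^3/8\ge7/8,$$
by concavity on $[0,1]$. This proves the inequality.

If $\Lambda(f)\to c_{\rm even}$, these bounds force $\rho\to0$. Write $1+\beta_iy=(1-2\beta_i)+2\beta_i(1+z)/2$ and put $\pi=\prod_i(1-2\beta_i)$. By (6.2.1) and (6.1.1),
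$$\Lambda(f)\ge e^{2-\rho}\Bigl(\pi\Lambda(e^{\lambda y})+(1-\pi)\Lambda\bigl(e^{\lambda y}(1+z)/2\bigr)\Bigr).$$
Since $I_0>I_1$, the first value of $\Lambda$ on the right is strictly increasing in $\lambda$, and the second is strictly larger than the first for $\lambda>0$. Hence $\lambda\to2$ and $\pi\to1$. Finally, $\min(p_i,q_i)\le4\beta_i$.

*Part (ii).* Put
$$\Gamma(\lambda)=\Lambda\bigl(e^{\lambda z}(1+z)/2\bigr)=\lambda\bigl(I_0(\lambda)+I_1(\lambda)\bigr)/8.$$
The derivative of $e^{-\lambda}\Gamma(\lambda)$ is $e^{-\lambda}I_0(\lambda)/8$, which decreases. So $\Gamma$ is log-concave. We have $\Gamma(3)=c_{\rm odd}$, $4\Gamma(2)>3.8$ and $16\Gamma(1)>3.6$.

If $j=2$, the coefficient of $z^2$ in (6.2.2) already gives $\Lambda(f)\ge3+2t+(1-t)^2/2\ge3.5$. If $j=1$, then (6.1.1) gives $\Lambda(f)\ge4(1+t)^2\Gamma(2-t)$, which exceeds $3.6$ by log-concavity.

It remains to treat $\rho\le1$, where we return to (6.2.1). Put
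$$h_\alpha=1+2\alpha(1-\alpha)y,\qquad\alpha_i=\tfrac12(1-|p_i-q_i|),\qquad\lambda=3-\rho+2\alpha_0.$$
Then $\alpha_0\ge0$ and $\beta_i\ge2\alpha_i(1-\alpha_i)$. Since $\min(p_i,q_i)=\alpha_i+t_i/2$, the second hypothesis says that $\sum_{i\ge0}\alpha_i\ge1/2$. By (6.1.1), we may replace $1+\beta_iy$ by $h_{\alpha_i}$ and decrease the $\alpha_i$ until their sum is $1/2$.

With $\theta=(1-\alpha)(1-\alpha')$, we have
$$h_\alpha h_{\alpha'}-h_{\alpha+\alpha'}=4\alpha\alpha'\bigl((1-\theta)(z-1)+\theta(z^2-z)\bigr).$$
By Lemma 6.1, merging two such factors does not increase $\Lambda$. Since $e^{2\alpha_0y}=\lim_{N\to\infty}h_{\alpha_0/N}^N$, we can merge this factor and all the $h_{\alpha_i}$ into $h_{1/2}=(1+z)/2$. Thus $\Lambda(f)\ge(1+\rho)^2\Gamma(3-\rho)$. This expression is log-concave in $\rho$, and it is at least $c_{\rm odd}$ at both $\rho=0$ and $\rho=1$. ∎

## 7. Proofs of Theorems 1.2, 1.3 and 1.5

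### (7.1) Proof of Theorem 1.2

Lemma 5.1 gives the upper bounds. For the lower bounds, take a sequence of minimizers, so that $\operatorname{hc}(G)=O(Q_n)$.

In the mixing and bipartite cases, Lemmas 2.3, 4.2 and 3.1 give $\operatorname{hc}(G)\ge c\sqrt n\,Q_n$. In the clique case with $D\to\infty$, Lemmas 4.3 and 3.3 give $\operatorname{hc}(G)\ge c\sqrt D\,Q_n$. So every subsequence has a further subsequence in the clique case with $D=O(1)$.

There, the degrees in the smaller part show that the part sizes differ by $O(1)$. A vertex with $d$ neighbors across has at most $d+O(1)$ non-neighbors in its own part.

Let $d_1\ge d_2\ge\cdots$ be the degrees across; their sum is $O(n)$. Since the harmonic series diverges, there is $s\le\ln n$ with $(s+1)d_{s+1}=o(n)$. Remove the first $s$ vertices from the parts and make them hubs. The hypotheses of Lemma 5.1 now hold.

We have $p_i+q_i\ge1-O((s+1)/n)$. Averaging the degrees over $U$ and over $W$ gives, up to errors $o(1)$,
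$$a-1-\mu_U+\frac\lambda2+\sum_i p_i\ge\delta,\qquad b-1-\mu_W+\frac\lambda2+\sum_i q_i\ge\delta.\tag{7.1.1}$$
Increase the $p_i,q_i$ by $O((s+1)/n)$ and $\lambda$ by $o(1)$, so that $p_i+q_i\ge1$ and (7.1.1) hold exactly. This changes $\Lambda(f)$ by $o(1)$.

Adding the two inequalities gives $\mu\le\lambda+\rho-\gamma$, where $\gamma=2\delta+2-n$ equals 2 for even $n$ and 3 for odd $n$.

For odd $n$, let $s_U$ be the number of hubs with $p_i\ge q_i$, and let $s_W=s-s_U$. By (7.1.1), $\lambda/2+\sum_i\min(p_i,q_i)$ is at least each of the integers $\delta+1-a-s_U$ and $\delta+1-b-s_W$. These integers sum to 3, so one of them is at least 2. Lemmas 5.1 and 6.2 complete the proof. ∎

### (7.2) Proof of Theorem 1.3

Let
$$\tau_k=(2k-1)!\left(\frac{(m-k-1)!}{(k-1)!}\right)^2,\qquad g_k=\binom m{2k}\tau_k.$$
By (5.1.1), $\operatorname{hc}(G_{2m})=\sum_k g_k$. The ratio $g_k/Q_{2m}$ is at most $C^k/((k-1)!)^2$, and for fixed $k$ it tends to $1/\bigl(2k((k-1)!)^2\bigr)$.

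Suppose there is a sequence of minimizers $G\ne G_{2m}$. Apply Section 7.1 and Lemma 6.2(i), and assign each hub to the side where it has the larger fraction of neighbors. We obtain a partition with $m+\xi$ edges across, where $\xi=o(m)$.

Both parts have size $m$. Otherwise every vertex of the smaller part would have at least two neighbors across. So every vertex $v$ has $d_v\ge1$ neighbors across and at most $d_v-1$ non-neighbors in its own part. The parts thus contain at most $\xi$ non-edges in total. If $\xi=0$ then $G=G_{2m}$, so $\xi\ge1$.

At most $2\xi^2$ pairs of crossing edges share a vertex. For fixed $k$, the number of crossing matchings of size $2k$ is therefore at least
$$\binom m{2k}\Bigl(1+(2k-o(1))\frac\xi m\Bigr).$$
The crossing edges cover all vertices, so they contain a matching of size $m-\xi$. Hence, for every $k$, the same number is at least $\binom m{2k}(1-2k\xi/m)$.

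If the parts were cliques, each such matching would extend to $\tau_k$ Hamiltonian cycles. A given pair inside a part occurs in a fraction at most $2/(m-k-1)$ of them. Indeed, the arrangement used in (5.1.1) is a random ordering of $m-2k$ vertices and $k-1$ separators. The fraction is

- $2/(m-k-1)$ if neither vertex is an end of the matching;
- $1/(m-k-1)$ if one of them is;
- $(k-1)/\bigl((2k-1)(m-k-1)\bigr)$ if both are.

A union bound over the non-edges now gives
$$\operatorname{hc}(G)\ge\sum_kg_k\Bigl(1+\theta_k\frac\xi m\Bigr),$$
where $\theta_k\ge-2k-5$ for all $k$, and $\theta_k\ge2k-2-o(1)$ for fixed $k$. By the bounds on $g_k$,
$$\liminf_{m\to\infty}\sum_k\frac{\theta_kg_k}{Q_{2m}}\ \ge\ \sum_{k\ge1}\frac{2k-2}{2k((k-1)!)^2}\ >\ 0.$$
So $\operatorname{hc}(G)>\operatorname{hc}(G_{2m})$ for large $m$, a contradiction. ∎

### (7.3) Proof of Theorem 1.5

Suppose that $n^2\operatorname{ham}A/\operatorname{per}A\to0$ along a sequence of Dirac graphs. By Dirac's theorem, $n\to\infty$. By Lemmas 2.3, 4.2 and 4.3, some subsequence is in the clique case with $D=O(1)$.

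There all degrees $r_v$ are at least $n/2$, and their sum is $n^2/2+O(n)$. By (b) and Stirling's formula,
$$\operatorname{per}A\le Cn\prod_v\frac{r_v}e\le Cn\Bigl(\frac n{2e}\Bigr)^n\le Cn^2Q_n.$$
Theorem 1.2 gives $\operatorname{ham}A\ge cQ_n$, a contradiction. ∎

## References

[Ba13] A. Barvinok, *Partition functions for dense instances of combinatorial enumeration problems*, arXiv:1305.2533 (2013).

[Bo95] J.A. Bondy, *Basic graph theory: paths and circuits*, in Handbook of Combinatorics, Elsevier, 1995.

[Br73] L.M. Bregman, *Some properties of nonnegative matrices and their permanents*, Soviet Math. Dokl. 14 (1973).

[CK09] B. Cuckler and J. Kahn, *Hamiltonian cycles in Dirac graphs*, Combinatorica 29 (2009).

[Da64] J.N. Darroch, *On the distribution of the number of successes in independent trials*, Ann. Math. Statist. 35 (1964).

[Di52] G.A. Dirac, *Some theorems on abstract graphs*, Proc. London Math. Soc. (3) 2 (1952).

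[DW26] A. Divoux and S. Wang, *The maximum number of Hamiltonian cycles in tournaments*, arXiv:2610.23755 (2026).

[D+98] M. Dyer, A. Frieze and M. Jerrum, *Approximately counting Hamilton paths and cycles in dense graphs*, SIAM J. Comput. 27 (1998).

[Eg81] G.P. Egorychev, *The solution of van der Waerden's problem for permanents*, Adv. Math. 42 (1981).

[Fa81] D.I. Falikman, *Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix*, Mat. Zametki 29 (1981).

[F+17] A. Ferber, M. Krivelevich and B. Sudakov, *Counting and packing Hamilton cycles in dense graphs and oriented graphs*, J. Combin. Theory Ser. B 122 (2017).

[GJ81] I.P. Goulden and D.M. Jackson, *The enumeration of directed closed Euler trails and directed Hamiltonian circuits by Lagrangian methods*, European J. Combin. 2 (1981).

[Gu08] L. Gurvits, *Van der Waerden/Schrijver-Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all*, Electron. J. Combin. 15 (2008).

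[J+04] M. Jerrum, A. Sinclair and E. Vigoda, *A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries*, J. ACM 51 (2004).

[K+14] M. Krivelevich, C. Lee and B. Sudakov, *Robust Hamiltonicity of Dirac graphs*, Trans. Amer. Math. Soc. 366 (2014).

[Mc14] P. McCullagh, *An asymptotic approximation for the permanent of a doubly stochastic matrix*, J. Stat. Comput. Simul. 84 (2014).

[S+03] G.N. Sárközy, S.M. Selkow and E. Szemerédi, *On the number of Hamiltonian cycles in Dirac graphs*, Discrete Math. 265 (2003).

[SK67] R. Sinkhorn and P. Knopp, *Concerning nonnegative matrices and doubly stochastic matrices*, Pacific J. Math. 21 (1967).

[So03] G.W. Soules, *New permanental upper bounds for nonnegative matrices*, Linear Multilinear Algebra 51 (2003).
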